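\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{\S\ref{#1}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IM}{\operatorname{im}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\hJ}{\widehat J}

\begin{document}

\title[Type 2 complexes from a linear substitution]{Type 2 complexes from Brown--Gitler spectra and a linear substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
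Balderrama, Barhite, Kuhn, and Larson found infinite families of type 2 complexes by determining which of Kuhn's extensions $Q(n,m)$ of dual Brown--Gitler modules have no $Q_1$--Margolis homology.

We give a short proof of their theorem. The maps defining the $Q(n,m)$ are shown to be the components of a single ring homomorphism, given by a linear substitution of variables. Their effect on Margolis homology is then read off from one product in an exterior algebra.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

A finite $2$--local spectrum has type 2 if it is acyclic for the Morava $K$--theory $K(1)$ but not for $K(2)$. Such spectra are plentiful \cite{hs}, but explicit ones take some finding. A practical way to guarantee $K(1)$--acyclicity is to arrange that the Milnor primitive $Q_1$ acts exactly on mod 2 cohomology.

Let $T(n)$ be the $n$th dual Brown--Gitler spectrum. In his study of Dyer--Lashof operations, Kuhn \cite{kuhn dl} constructed maps $T(m) \ra T(n)$ with fibers $X(n,m)$. Balderrama, Barhite, Kuhn, and Larson \cite{bbkl} then found all the pairs $(n,m)$ for which $Q_1$ acts exactly on $Q(n,m) = H^*(X(n,m))$, extending a result from the thesis of Brian Thomas \cite{thomas}. As they explain, most of their effort is due to the fact that $Q(n,m)$ is built from a module map which is specified by a universal property, and whose values are visible in just one degree.

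In this paper we write that map down in every degree. With the formula in hand, their theorem follows from a short calculation that treats all $n$ and $m$ at once.

\section{Main Results} \label{results section}

\subsection{Some background}

Let $A$ be the mod 2 Steenrod algebra, and let $Sq = \sum_i Sq^i$. The element $Q_1 = Sq^1Sq^2 + Sq^2Sq^1$ is primitive and has square zero. For an $A$--module $M$ we write $H(M) = \ker Q_1/\IM Q_1$, and call $M$ \emph{$Q_1$--acyclic} if $H(M) = 0$.

The \emph{digits} of an integer $n \geq 0$ are the positions of the ones in its binary expansion. Their number is $\alpha_2(n)$, and the least of them is $\nu_2(n)$, with $\nu_2(0) = \infty$. Binomial coefficients with negative upper entry are taken to be zero. Lucas' theorem says that, for $N \geq 0$, $\binom{N}{a}$ is odd exactly when each digit of $a$ is a digit of $N$.

We need two standard facts about the unstable modules $J(n) = H^*(T(n))$. The first is Miller's calculation \cite{miller}, \cite[Thm.~2.4.7]{schwartz}, and the second is their defining property \cite[Chapter 2]{schwartz}.

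\begin{itemize}
\item[(J1)] $J = \bigoplus_{n \geq 0} J(n)$ is the algebra $\Z/2[x_0,x_1,\dots]$, where $x_k$ has degree 1 and weight $2^k$, and $J(n)$ is the part of weight $n$. The total square is multiplicative, and $Sq\, x_k = x_k + x_{k-1}^2$, with $x_{-1} = 0$.
\item[(J2)] If $M$ is unstable, each linear map $M^m \ra J(m)^m = \{0,x_0^m\}$ extends uniquely to an $A$--module map $M \ra J(m)$.
\end{itemize}

Let $A$ act on $t^{-1}\Z/2[t]$, with $t$ of degree 1, by $Sq\, t^j = t^j(1+t)^j$, and let $P$ be the quotient by the submodule $\{0,1\}$. So $P$ has basis $t^{-1}, t, t^2, t^3, \dots$, and contains the ideal $(t) \subset \Z/2[t]$ as an unstable submodule. By (J2), there is a unique $A$--module map
$$ q(n,m)^*: J(n) \otimes (t) \ra J(m) $$
sending every monomial of degree $m$ to $x_0^m$. As in \cite[\S 3]{bbkl}, $Q(n,m)$ is defined to be the pushout of
\begin{equation} \label{pushout}
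J(m) \xleftarrow{\ q(n,m)^*\ } J(n) \otimes (t) \hookrightarrow J(n) \otimes P.
\end{equation}
The spectrum $X(n,m)$ is constructed so as to realize this module.

\subsection{The main theorem and a formula}

Here is the theorem that we reprove.

\begin{thm}[{\cite[Thm.~2.1]{bbkl}}] \label{main thm} Let $n,m \geq 0$.

\noindent (a) For $n$ and $m$ even, $Q(n,m)$ is $Q_1$--acyclic if and only if
$$ \alpha_2(m) = \alpha_2(n)+1, \qquad \nu_2(m) = \nu_2(n), \qquad \text{and} \qquad \binom{m-n-2}{n} \text{ is odd}.$$

\noindent (b) For $n$ and $m$ even, $Q(n+1,m+1) \simeq \Sigma Q(n,m)$. In particular, one of these modules is $Q_1$--acyclic exactly when the other is.

\noindent (c) For $n+m$ odd, $Q(n,m)$ is never $Q_1$--acyclic.
\end{thm}

For pairs satisfying the conditions in (a), it is deduced in \cite{bbkl} that $Q(n,m)$ is free over $A(1)$ and that $X(n,m)$ has type 2. We have nothing to add to those deductions.

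To state our formula, let $\hJ$ be the graded algebra with $\hJ^d = \prod_{m} J(m)^d$, so that sums with infinitely many weight components are allowed. The Steenrod algebra acts on each component, and $Sq$ is still multiplicative. In $\hJ^1$, let
$$ s_k = x_0 + x_1 + \cdots + x_k \qquad \text{and} \qquad s_{\infty} = x_0 + x_1 + x_2 + \cdots,$$
with $s_{-1} = 0$. Define a ring homomorphism
$$ \theta: J \otimes \Z/2[t] \ra \hJ, \qquad \theta(x_k) = s_k, \quad \theta(t) = s_{\infty}.$$

\begin{thm} \label{formula thm} For all $n,m \geq 0$ and $y \in J(n) \otimes (t)$, the element $q(n,m)^*(y)$ is the weight $m$ component of $\theta(y)$.
\end{thm}

\subsection{Comparison with the original proof}

The argument in \cite[\S\S 5--7]{bbkl} disposes of the range $m < 2n$ using the results on Dyer--Lashof operations in \cite{kuhn dl}. In the remaining range, $q(n,m)^*$ is traded for an auxiliary map $J(n) \ra J(l)$. For even $n$ and $l$, this is evaluated by finding dual bases for maps out of certain tensor products and then counting a set of permutations mod 2. Mixed parities call for four further cases.

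\thmref{formula thm} and \propref{product prop} replace all of these steps. We keep three elementary ingredients from \cite{bbkl}: the reduction to $q(n,m)^*$, the calculation of $H(J(n))$, and the idea of expressing an interlacing of digits by a binomial coefficient. Each is proved below, so the only results on Brown--Gitler modules that we quote are (J1) and (J2).

\subsection{Organization of the rest of the paper}

\thmref{formula thm} is proved in \secref{formula section}. In \secref{homology section} we calculate the effect of $\theta$ on $Q_1$--homology, and in \secref{proof section} we deduce \thmref{main thm}.

\section{The maps $q(n,m)^*$} \label{formula section}

\begin{proof}[Proof of \thmref{formula thm}]
By (J1), $Sq\, s_k = s_k + s_{k-1}^2$ and $Sq\, s_{\infty} = s_{\infty} + s_{\infty}^2$. These match the formulae for $Sq\, x_k$ and $Sq\, t$. So the ring homomorphisms $\theta \circ Sq$ and $Sq \circ \theta$ agree on generators, and $\theta$ is $A$--linear. Its weight $m$ component therefore restricts to an $A$--module map $J(n) \otimes (t) \ra J(m)$.

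A monomial of degree $m$ is sent by $\theta$ to a product of $m$ factors, each of the form $x_0 + (\text{terms of higher weight})$. The weight $m$ component of such a product is $x_0^m$. This is the property that characterizes $q(n,m)^*$.
\end{proof}

\begin{rem} The homomorphism $\theta$ is a specialization of a familiar one. In its unstable form, Milnor's coaction \cite{milnor} sends $x_k$ to $\sum_{i \leq k} x_{k-i}^{2^i} \otimes \xi_i$ and $t$ to $\sum_i t^{2^i} \otimes \xi_i$; see \cite{powell} for this view of unstable modules. Setting the variables on the left of the tensor sign equal to 1, and renaming $\xi_i$ as $x_i$, gives $\theta$. A related description of the dual of $q(n,m)^*$, giving its value on the generator in terms of the operations $\chi(Sq^j)$, appears in \cite[\S 3]{kuhn dl}. What matters for us is that the maps become multiplicative when taken all together.
\end{rem}

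\section{The calculation in $Q_1$--homology} \label{homology section}

\subsection{The homology groups}

The two lemmas here are known. Both are in \cite[\S 4]{bbkl}, where the second is traced back to Yamaguchi \cite{yamaguchi}.

\begin{lem} \label{reduction lemma} $H(J(n) \otimes (t)) = H(J(n))\, t^2$, and $Q(n,m)$ is $Q_1$--acyclic if and only if $q(n,m)^*$ induces an isomorphism $H(J(n))\, t^2 \ra H(J(m))$.
\end{lem}
\begin{proof} Since $Q_1t^j = jt^{j+3}$, the homology of $(t)$ is spanned by $t^2$, while $H(P) = 0$. The K\"unneth theorem gives the first claim, and shows that $H(J(n) \otimes P) = 0$. Now use the long exact homology sequence of
\[ 0 \ra J(n) \otimes (t) \ra J(m) \oplus (J(n) \otimes P) \ra Q(n,m) \ra 0. \qedhere \]
\end{proof}

For $a \geq 0$, let $\gamma_a \in J(2a)$ be the product of the $x_k^2$ as $k$ runs over the digits of $a$.

\begin{lem} \label{basis lemma} $H(J) = \Z/2[x_0,x_1,x_2^2,x_3^2,\dots]/(x_0^4,x_1^4,x_2^4,\dots)$. Thus, for $e \in \{0,1\}$, a basis of $H(J(2a+e))$ is given by $x_0^e\gamma_a$ and $x_0^ex_1\gamma_{a-1}$, the second being omitted if $a = 0$.
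\end{lem}
\begin{proof} The derivation $Q_1$ kills $x_0$ and $x_1$, and $Q_1x_{k+2} = Sq^2Sq^1x_{k+2} = x_k^4$. So it is linear over $R = \Z/2[x_0,x_1,x_2^2,x_3^2,\dots]$. As an $R$--module, $J$ is free on the squarefree monomials in $x_2,x_3,\dots$, and this identifies $(J,Q_1)$ with the Koszul complex of the regular sequence $x_0^4,x_1^4,\dots$ in $R$. Its homology is $R/(x_0^4,x_1^4,\dots)$. The monomial basis of this ring consists of the $x_0^ex_1^f\gamma_a$ with $e,f \in \{0,1\}$ and $a \geq 0$, and we sort these by weight.
\end{proof}

\subsection{A product in an exterior algebra}

\begin{defn} \label{block defn} Let $a \geq 0$ have digits $k_1 < \cdots < k_d$, and put $k_0 = -1$ and $k_{d+1} = \infty$. The \emph{blocks} of $a$ are the sets
$$ B_i = \{ j \in \Z \ | \ k_i < j \leq k_{i+1} \}, \qquad 0 \leq i \leq d,$$
which partition the nonnegative integers. Let $c(a,b) = 1$ if $b$ has exactly one digit in each block of $a$, and let $c(a,b) = 0$ otherwise.
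\end{defn}

\begin{prop} \label{product prop} In the ring $H(\hJ)$, we have $\displaystyle \theta(\gamma_at^2) = \sum_{b \geq 0} c(a,b)\gamma_b$.
\end{prop}
\begin{proof} By definition, $\theta(\gamma_at^2) = s_{k_1}^2 \cdots s_{k_d}^2 s_{\infty}^2$. Since $x_j^4 = 0$ in homology for all $j$, each factor has square zero. So the product is unchanged if, working from right to left, we subtract from each factor the one before it. This gives
$$ \theta(\gamma_at^2) = \prod_{i=0}^d \bigl(s_{k_{i+1}}^2 - s_{k_i}^2\bigr) = \prod_{i=0}^d \ \sum_{j \in B_i} x_j^2.$$
Multiplying out yields each $\gamma_b$ with $c(a,b) = 1$ once, and nothing else.
\end{proof}

As $\theta$ is multiplicative, we now know its value on all of our basis classes:
\begin{align}
\theta(x_0^e\gamma_at^2) &= x_0^e \sum_b c(a,b)\gamma_b, \label{first class} \\
\theta(x_0^ex_1\gamma_{a-1}t^2) &= x_0^e(x_0+x_1) \sum_b c(a-1,b)\gamma_b. \label{second class}
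\end{align}

\begin{ex} The group $H(J(10))\,t^2$ has basis $x_0^2x_2^2t^2$ and $x_1x_2^2t^2$. These are sent by $\theta$ to
$$ x_0^2(x_1^2+x_2^2)(x_3^2+x_4^2+\cdots) \quad \text{and} \quad (x_0+x_1)(x_0^2+x_1^2+x_2^2)(x_3^2+x_4^2+\cdots).$$
The components of weight 22 are $x_0^2x_1^2x_3^2$ and $x_1^3x_3^2$, which form a basis of $H(J(22))$. So $Q(10,22)$ is $Q_1$--acyclic.
\end{ex}

\section{Proof of \thmref{main thm}} \label{proof section}

Throughout this section we use \thmref{formula thm} to identify $q(n,m)^*$ with a component of $\theta$.

\begin{proof}[Proof of \thmref{main thm}(c)] Write $n = 2a+e$ with $e \in \{0,1\}$. Every term on the right of (\ref{first class}) has weight of the same parity as $n$. So, if $n+m$ is odd, $q(n,m)^*$ kills the nonzero homology class $x_0^e\gamma_at^2$, and \lemref{reduction lemma} applies.
\end{proof}

\begin{proof}[Proof of \thmref{main thm}(b)] Monomials of odd weight are divisible by $x_0$, and $Sq\, x_0 = x_0$. For $n$ and $m$ even, multiplication by $x_0$ thus gives isomorphisms $\Sigma J(n) \simeq J(n+1)$ and $\Sigma J(m) \simeq J(m+1)$. Since $\theta(x_0y) = x_0\theta(y)$, these identify the suspension of (\ref{pushout}) with the diagram defining $Q(n+1,m+1)$.
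\end{proof}

For part (a), we need to express $c(a,b)$ numerically. The following is a version of \cite[Lemma 6.4]{bbkl}; its proof is at the end of the section.

\begin{lem} \label{digit lemma} For $a,b \geq 0$, we have $c(a,b) = 1$ if and only if $\alpha_2(b) = \alpha_2(a)+1$ and $\binom{b-a-1}{a}$ is odd.
\end{lem}

\begin{proof}[Proof of \thmref{main thm}(a)] Let $n = 2a$ and $m = 2b$. By Lucas' theorem, the conditions in the statement are equivalent to
\begin{equation} \label{conditions}
\alpha_2(b) = \alpha_2(a)+1, \qquad \nu_2(b) = \nu_2(a), \qquad \binom{b-a-1}{a} \text{ is odd}.
\end{equation}
If $a$ or $b$ is zero, these fail, and $Q(n,m)$ is not $Q_1$--acyclic, as $H(J(n))\,t^2$ and $H(J(m))$ differ in dimension or, when $a=b=0$, in degree.

Let $a,b \geq 1$. Taking components of weight $2b$ in (\ref{first class}) and (\ref{second class}), with $e=0$, we see that $q(n,m)^*$ is diagonal in the bases of \lemref{basis lemma}:
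$$ \gamma_at^2 \mapsto c(a,b)\,\gamma_b, \qquad x_1\gamma_{a-1}t^2 \mapsto c(a-1,b-1)\,x_1\gamma_{b-1}.$$
So $Q(n,m)$ is $Q_1$--acyclic if and only if $c(a,b) = c(a-1,b-1) = 1$.

By \lemref{digit lemma}, $c(a,b) = 1$ amounts to the first and third conditions in (\ref{conditions}). Assuming these, it remains to show that $c(a-1,b-1) = 1$ if and only if $\nu_2(b) = \nu_2(a)$. We apply \lemref{digit lemma} again. Since $\alpha_2(r-1) = \alpha_2(r) - 1 + \nu_2(r)$ for $r \geq 1$, the condition $\alpha_2(b-1) = \alpha_2(a-1)+1$ is equivalent to $\nu_2(b) = \nu_2(a)$. When this holds we also have $\nu_2(b-2a) = \nu_2(a)$, and then the identity
$$ (b-2a)\binom{b-a-1}{a-1} = a\binom{b-a-1}{a} $$
shows that $\binom{b-a-1}{a-1}$ is odd, which is the other condition required.
\end{proof}

\begin{proof}[Proof of \lemref{digit lemma}] In the notation of Definition \ref{block defn}, $2a+1 = \sum_{i=0}^d 2^{k_i+1}$. Let $r = b-(2a+1)$, so that $b-a-1 = a+r$. By Lucas' theorem, $\binom{b-a-1}{a}$ is odd exactly when $r \geq 0$ and none of $k_1,\dots,k_d$ is a digit of $r$.

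Suppose that $c(a,b) = 1$, so $b = \sum_{i=0}^d 2^{j_i}$ with $j_i \in B_i$. Then $\alpha_2(b) = d+1$. Also $r = \sum_i (2^{j_i} - 2^{k_i+1}) \geq 0$, and its digits are the $j$ with $k_i < j < j_i$ for some $i$. These avoid $k_1,\dots,k_d$, so the binomial coefficient is odd.

Conversely, suppose that the binomial coefficient is odd. Then $r = \sum_{i=0}^d r_i$, where the digits of $r_i$ lie strictly between $k_i$ and $k_{i+1}$, and
$$ b = \sum_{i=0}^d \bigl(2^{k_i+1} + r_i\bigr).$$
The $i$th summand is a positive multiple of $2^{k_i+1}$, and is at most $2^{k_{i+1}}$ if $i<d$, so its digits form a nonempty subset of $B_i$. Thus $b$ has a digit in each of the $d+1$ blocks. If also $\alpha_2(b) = d+1$, it has exactly one in each.
\end{proof}

\end{document}
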